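# Constructible sheaves via exit paths, without hypercompletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a conically $A$-stratified space whose strata are locally of singular shape. When $A$ has infinite ascending chains, the theorems of Lejay and of Porta and Teyssier represent only hypersheaves as functors on exit paths. We show that all constructible sheaves are represented,
$$\mathsf{Sh}_A(X)\simeq \mathsf{Fun}(\mathsf{Exit}_A(X),\mathsf S),$$
for every poset $A$, as soon as $X$ is metrizable or locally compact. The same holds for all paracompact $X$ over a class of posets strictly larger than Lejay's. We also show that the statement is false for paracompact spaces over an arbitrary poset, by means of a space stratified over the real line. With no condition on the topology of $X$, it holds for exactly the posets satisfying the ascending chain condition.

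---

A sheaf on a stratified space $X\to A$ is constructible if it is locally constant along each stratum. Its stalks can be transported along paths which leave deeper strata for shallower ones, and one expects this transport to determine the sheaf. Lurie proved that it does for sheaves with values in the ∞-category $\mathsf S$ of spaces [HA, A.9.3]. He assumes that $X$ is paracompact, locally of singular shape and conically stratified, and that $A$ satisfies the following condition.

**Definition (Ascending chain condition).** The condition holds for $A$ when there is no infinite sequence $a_0<a_1<\cdots$ in $A$.

Lejay weakened it by allowing $A$ to be a countable increasing union of downward closed subsets which satisfy it [Le]. For conically stratified spaces, his theorem represents only the constructible *hypersheaves*. Porta and Teyssier then treated all posets, without paracompactness and with more general coefficients, for locally weakly contractible strata [PT]. Their theorem is also about hypersheaves. Haine, Porta and Teyssier showed that representability passes to coarser stratifications and can be glued [HPT2]. This applies to sheaves too, but it needs known cases to start from.

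Exit paths always produce hypersheaves. The question left by these works is whether other constructible sheaves exist, or whether the chain condition can simply be deleted from Lurie's theorem. We shall see that it can be deleted for most spaces met in practice.

**Theorem [3.6] (Representation).** *Let $X$ be a conically $A$-stratified space whose strata are locally of singular shape. Assume one of the following:*

1. *$X$ is locally metrizable, or is paracompact and semi-stratifiable;*
2. *$X$ is locally compact Hausdorff;*
3. *$X$ is paracompact and $A$ is σ-noetherian* [2.5]*;*
4. *$X$ is paracompact and perfectly normal, and $A$ is countable;*
5. *$A$ satisfies the ascending chain condition.*

*Then every $A$-constructible sheaf on $X$ is a hypersheaf, and*
$$\mathsf{Fun}(\mathsf{Exit}_A(X),\mathsf S)\simeq\mathsf{Sh}_A(X).$$

The poset is arbitrary in the first two cases. The σ-noetherian posets include all those of Lejay, and all countable posets containing no copy of $\mathbb Q$. Thus Lejay's theorem holds for all constructible sheaves under its original hypotheses. The last case is Lurie's theorem without paracompactness.

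It is tempting to conjecture that paracompactness alone is enough. It is not.

**Theorem [4.6] (Impossibility, paracompact case).** *Let $A$ be a set of real numbers with the cardinality of the continuum. There is a paracompact, perfectly normal, conically $A$-stratified space $X$ carrying a constructible sheaf which is not a hypersheaf. The space $X$ is locally of singular shape and its strata are separable normed vector spaces. Moreover, $\mathsf{Sh}_A(X)$ is not equivalent to $\mathsf{Fun}(\mathcal C,\mathsf S)$ for any ∞-category $\mathcal C$.*

Without paracompactness, the ascending chain condition is the exact hypothesis.

**Theorem [4.8] (Impossibility, general case).** *A poset $A$ satisfies the ascending chain condition if and only if $\mathsf{Fun}(\mathsf{Exit}_A(X),\mathsf S)\simeq\mathsf{Sh}_A(X)$ for every conically $A$-stratified space $X$ whose strata are locally of singular shape.*

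We do not determine the exact class of posets for which the theorem holds on all paracompact spaces. The cases $A=\mathbb Q$ and $A=\omega_1$ remain open.

The main point is to know when equivalences of sheaves can be detected on strata. Under the ascending chain condition this follows by induction, and it underlies the homotopy invariance theorems of [CØ] and [HPT1, §5]. We shall go further with a sum theorem for countable closed covers.

The first section gathers the facts we use. The second is devoted to the detection of equivalences, and the third to the representation theorem. The fourth contains the counterexamples, and the last gives applications.

## 1. Recollections

### 1.1. Stratified spaces

Paracompact spaces are assumed Hausdorff. A poset $A$ is given the topology whose opens are the upward closed subsets, and an *$A$-stratified space* is a continuous map $X\to A$. We write $X_B$ for the preimage of $B\subset A$, with the abbreviations $X_a$, $X_{\geq a}$, and so on. A stratified map is a continuous map lying over a map of posets.

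The *cone* $\mathrm C(L)$ is $\{0\}\amalg((0,\infty)\times L)$. The second summand is open, and the sets $\mathrm C_\varepsilon(L)=\{0\}\amalg((0,\varepsilon)\times L)$ form a basis of neighbourhoods of $0$. The space $X$ is *conically stratified* if each point of each $X_a$ has an open neighbourhood isomorphic over $A$ to some $Z\times\mathrm C(L)$. Here $L$ is stratified over $A_{>a}$, and $Z\times\{0\}$ lies over $a$.

The simplex $|\Delta^n|$ is stratified over $[n]$ by the index of the last non-zero coordinate. The $n$-simplices of $\mathsf{Exit}_A(X)$ are the stratified maps $|\Delta^n|\to X$. If $X$ is conically stratified, this is an ∞-category [HA, A.6.4]. We often omit the subscript.

### 1.2. Sheaves and hypersheaves

Let $\mathsf{Sh}(X)$ be the ∞-category of sheaves of spaces on $X$. For a subspace $Y$, we write $F|_Y$ for the pullback of $F$ and $\Gamma(Y,F)$ for its global sections.

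A *hypersheaf* is a sheaf which is local with respect to stalkwise equivalences. We write $\widehat F$ for the hypercompletion of $F$, and call *hyperpullback* a pullback followed by hypercompletion. Truncated sheaves are hypersheaves. Hypersheaves are stable under limits, pushforwards and restriction to opens, so being a hypersheaf is a local property.

We shall use the following facts.

- **(S1)** If a basis $\mathfrak B$ of $X$ is stable under binary intersections, restriction from $\mathsf{Sh}(X)$ to presheaves on $\mathfrak B$ is fully faithful. Equivalently, each sheaf is the colimit of the members of $\mathfrak B$ mapping to it [DHS, §2].
- **(S2)** Let $i\colon Z\subset X$ be closed, with complement $U$. The restrictions to $Z$ and to $U$ are jointly conservative. The functor $i_*$ identifies $\mathsf{Sh}(Z)$ with the sheaves which are terminal on $U$, and commutes with arbitrary base change [HA, A.5.11], [HTT, 7.3.2.10–13].
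- **(S3)** If $Z$ is closed in a paracompact space, then $\Gamma(Z,F)\simeq\varinjlim_{U\supset Z}F(U)$ [HTT, 7.1.5.6].
- **(S4)** On the Hilbert cube, some stalkwise equivalence of sheaves is not an equivalence [HTT, 6.5.4.8].
- **(S5)** Let $K$ be compact Hausdorff. For any space $T$, the ∞-topos $\mathsf{Sh}(T\times K)$ is the product of $\mathsf{Sh}(T)$ and $\mathsf{Sh}(K)$. For any ∞-topos $\mathcal B$, pulling a sheaf $G$ on $K$ back to the product of $\mathcal B$ and $\mathsf{Sh}(K)$, then pushing it to $\mathcal B$, gives the constant sheaf with value $G(K)$ [HTT, 7.3.3.9, 7.3.4.11].

Given $f\colon F\to F'$ and a section $s\in F'(U)$, the *fibre* of $f$ at $s$ is the sheaf $F|_U\times_{F'|_U}\mathbf 1$ on $U$. The map $f(U)$ is an equivalence if and only if all these fibres have a contractible space of sections over $U$.

**Lemma 1.1.** *Let $\mathcal T$ be a class of sheaves on $X$ stable under finite limits. If $F(X)$ is non-empty for every $F\in\mathcal T$, then $F(X)$ is contractible for every $F\in\mathcal T$.*

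*Proof.* A map $S^k\to F(X)$ is a global section of $F^{S^k}$. The fibre of the diagonal $F\to F^{S^k}$ at this section belongs to $\mathcal T$. Any of its global sections is a null-homotopy of the given map. ∎

### 1.3. Constructibility

A space $Y$ is *locally of singular shape* if $|\mathrm{Sing}(V)|\to V$ is a shape equivalence for every open $V\subset Y$ [HA, A.4.15]. This means that, for every $M\in\mathsf S$, the canonical map from the constant sheaf with value $M$ to
$$V\longmapsto\mathrm{Map}(\mathrm{Sing}(V),M)$$
is an equivalence. It holds if all opens of $Y$ have the homotopy type of CW-complexes. It also holds if $Y$ has a basis of empty or contractible opens which is stable under binary intersections. See [HA, A.4.11–14] and [Le, Lemma 4.1].

A sheaf is *$A$-constructible* if its restriction to each stratum is locally constant. These sheaves form a full subcategory $\mathsf{Sh}_A(X)$ of $\mathsf{Sh}(X)$.

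## 2. Dévissage

No conicality is assumed in this section.

### 2.1. Closed covers

The open $F_\sigma$ subsets of a paracompact space are paracompact, and they form a basis stable under finite intersections [HTT, 7.1.1.1]. Call a space *locally paracompact* if it is covered by paracompact opens. This property passes to open subspaces and to closed subspaces.

The next result is an analogue of the countable sum theorem of dimension theory. In contrast with [HTT, 7.1.5.8], the space need not carry the colimit topology.

**Theorem 2.1 (Sum theorem).** *Let a locally paracompact space $X$ be the union of closed subsets $C_0,C_1,\dots$. A map of sheaves on $X$ which is an equivalence on each $C_n$ is an equivalence.*

*Proof.* The question is local, so we may assume $X$ paracompact.

We first show that a sheaf $F$ which is terminal on each $C_n$ has a global section. Starting from $N_{-1}=\emptyset$, we build closed subsets $N_n$ and sections $s_n\in\Gamma(N_n,F)$. We require that the interior of $N_n$ contain $N_{n-1}\cup C_n$, and that $s_n$ extend $s_{n-1}$ up to homotopy.

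Let $Z=N_{n-1}\cup C_n$. The open subset $Z\setminus N_{n-1}$ of $Z$ lies in $C_n$, so $F$ is terminal on it. By (S2), the restriction
$$\Gamma(Z,F)\longrightarrow\Gamma(N_{n-1},F)$$
is an equivalence. Hence $s_{n-1}$ extends to $Z$, and then to an open neighbourhood of $Z$ by (S3). By normality, this open contains a closed neighbourhood $N_n$ of $Z$.

The interiors $U_n$ of the $N_n$ increase and cover $X$, so $F(X)\simeq\varprojlim F(U_n)$. The $s_n$ define an element of $\varprojlim\pi_0F(U_n)$, which lifts to $F(X)$.

By [1.1], $F(X)$ is contractible for every such $F$. Now let $f$ be an equivalence on each $C_n$, and let $U$ be an open $F_\sigma$ subset. What we have proved applies to the paracompact space $U$ and to the fibres of $f$ at sections over $U$. Thus $f(U)$ is an equivalence, and we conclude by (S1). ∎

**Definition 2.2.** The strata of $X\to A$ *detect equivalences* if every map of sheaves on $X$ which is an equivalence on each stratum is an equivalence.

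### 2.2. Conditions on the space

A space is *semi-stratifiable* [Cr] if each open $U$ can be written as a union of closed sets $U^{(n)}$, $n\geq1$, in such a way that $U\subset V$ implies $U^{(n)}\subset V^{(n)}$. In a metric space one takes
$$U^{(n)}=\{x: d(x,X\setminus U)\geq1/n\}.$$
CW-complexes are other examples [Ce]. Decompositions like the one below appear in Junnila's work on neighbornets [Ju].

**Proposition 2.3 (Dévissage, metrizable case).** *Let $X$ be locally metrizable, or paracompact and semi-stratifiable. The strata of any stratification $X\to A$ detect equivalences.*

*Proof.* The question being local, it is enough to treat the second case. Put
$$C_{a,n}=X_a\cap (X_{\geq a})^{(n)}=X_{\leq a}\cap (X_{\geq a})^{(n)}.$$
These sets are closed, and their union over $n$ is $X_a$.

Fix $n$ and $b\in A$. The open set $X_{\geq b}\setminus(X_{>b})^{(n)}$ contains $X_b$. It misses $C_{a,n}$ when $a\not\geq b$. It also misses $C_{a,n}$ when $a>b$, since then $(X_{\geq a})^{(n)}\subset(X_{>b})^{(n)}$.

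Hence $C_n=\bigcup_aC_{a,n}$ is closed and is the topological sum of the $C_{a,n}$. A map which is an equivalence on all strata is therefore an equivalence on each $C_n$, and [2.1] applies. ∎

The next argument is related to the theorem that left separated compact spaces are scattered [GJ].

**Proposition 2.4 (Dévissage, locally compact case).** *The strata of any stratification of a locally compact Hausdorff space detect equivalences.*

*Proof.* We claim that in a non-empty locally compact Hausdorff stratified space $Z$, some stratum has non-empty interior. Suppose not, and choose a non-empty relatively compact open $V_0$. Given $V_n$, choose $z_n\in V_n$, lying over $a_n$ say. The open neighbourhood $V_n\cap Z_{\geq a_n}$ of $z_n$ is not contained in $Z_{a_n}$. So there is a non-empty open $V_{n+1}$ with
$$\overline{V_{n+1}}\subset V_n\cap Z_{>a_n}.$$
Let $z\in Z_a$ be a cluster point of $(z_n)$. It lies in every $\overline{V_{n+1}}$, so $a>a_n$ for all $n$. Its neighbourhood $Z_{\geq a}$ then contains no $z_n$, which is absurd.

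Now let $f$ be an equivalence on the strata of $X$. Let $U$ be the largest open on which $f$ is an equivalence, and suppose that its complement $Z$ is not empty. By the claim, there is an open $V\subset X$ such that $V\cap Z$ is non-empty and lies in one stratum. By (S2), $f$ is an equivalence on $V$. This contradicts the choice of $U$. ∎

### 2.3. Conditions on the poset

**Definition 2.5 (σ-noetherian poset).** The *σ-noetherian* posets form the smallest class which contains the one-point posets, and which contains $A$ whenever one of the following holds:

- (i) $A$ is a union of upward closed subsets in the class;
- (ii) $A$ has a downward closed subset $D$ such that $D$ and $A\setminus D$ are in the class;
- (iii) $A$ is a countable union of downward closed subsets in the class.

**Lemma 2.6.** *A poset satisfying the ascending chain condition can be obtained using only* (i) *and* (ii)*. Hence the posets considered by Lejay are σ-noetherian. So is every countable poset containing no copy of $\mathbb Q$.*

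*Proof.* Assume the ascending chain condition. By (i), it is enough to obtain each $A_{\geq a}$. If this fails, take a maximal $a$ for which it fails. Then $A_{>a}=\bigcup_{b>a}A_{\geq b}$ is obtained by (i), and $A_{\geq a}$ by (ii), a contradiction. The second assertion follows by (iii).

Say that a poset is *bad* if it is not σ-noetherian, and let $A$ be countable and bad. Some $A_{\leq b}$ is bad by (iii), so some interval $[a,b]$ is bad by (i).

Let $U$ be the union of the σ-noetherian intervals $[c,b]$ contained in $[a,b]$. It is σ-noetherian by (i), so its complement $D$ in $[a,b]$ is bad by (ii). By (iii), $[a,c]$ is bad for some $c\in D$. Since $c\notin U$, the interval $[c,b]$ is bad as well. In particular $a<c<b$.

Thus every bad interval splits into two bad intervals. Iterating gives a chain indexed by the dyadic rationals of $[0,1]$. ∎

For example, all countable ordinals are σ-noetherian, while $\omega+1$ is already outside Lejay's class.

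**Proposition 2.7 (Dévissage, poset case).** *The strata of $X\to A$ detect equivalences in each of the following cases:*

- *$A$ satisfies the ascending chain condition;*
- *$A$ is σ-noetherian and $X$ is locally paracompact;*
- *$A$ is countable and $X$ is paracompact and perfectly normal.*

*Proof.* Consider the posets over which the strata of every space detect equivalences. This class contains the one-point posets. It is stable under (i) by locality, and under (ii) by (S2). If one considers only locally paracompact spaces, the corresponding class is also stable under (iii), by [2.1]. With [2.6], this settles the first two cases.

In the last case each stratum is locally closed, hence a countable union of closed sets, and [2.1] applies directly. ∎

## 3. Representation via exit paths

Let $\mathbf C$ be the category of conically stratified spaces whose strata are locally of singular shape, with all stratified maps.

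### 3.1. The realisation functor

For $X$ conically stratified and $G\colon\mathsf{Exit}(X)\to\mathsf S$, define a presheaf on $X$ by
$$\Psi_X(G)(U)=\varprojlim_{\mathsf{Exit}(U)}G.$$
This is the functor used by Lurie and by Lejay, who write the limit as a space of sections of a left fibration.

**Lemma 3.1.** *The presheaf $\Psi_X(G)$ is a hypersheaf.*

*Proof.* Consider a diagram of opens $U_i\subset U$ such that, for each $x\in U$, the category of indices $i$ with $x\in U_i$ is weakly contractible. The Seifert–van Kampen theorem [HA, A.7.1] states that $\mathsf{Exit}(U)$ is then the colimit of the ∞-categories $\mathsf{Exit}(U_i)$. This applies to covering sieves, so $\Psi_X(G)$ is a sheaf. It is the limit of the truncated sheaves $\Psi_X(\tau_{\leq n}G)$, hence a hypersheaf. ∎

**Lemma 3.2 (Stratum case).** *Let $Y$ be locally of singular shape, with a single stratum. Locally constant sheaves on $Y$ are hypersheaves. Each $\Psi_Y(G)$ is locally constant, and the evaluation maps $\Psi_Y(G)_y\to G(y)$ are equivalences.*

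*Proof.* On each open $V\subset Y$, the constant sheaf with value $M$ is the image under $\Psi_V$ of the constant functor with value $M$. With [3.1], this gives the first assertion. It also gives the others when $G$ is constant.

The identity of $\mathrm{Sing}(Y)$ is a global section of the constant sheaf with value $\mathrm{Sing}(Y)$, so it comes locally from a point. Thus $Y$ is covered by opens $V$ for which $\mathrm{Sing}(V)\to\mathrm{Sing}(Y)$ is null-homotopic. Every $G$ is constant on such an open. ∎

**Proposition 3.3.** *For $X\in\mathbf C$, the canonical map*
$$\Psi_X(G)|_{X_a}\longrightarrow\Psi_{X_a}(G|_{\mathrm{Sing}(X_a)})$$
*is an equivalence. In particular $\Psi_X(G)$ is constructible, and evaluation identifies its stalk at $x$ with $G(x)$.*

*Proof.* The question is local on $X_a$, so we may assume $X=Z\times\mathrm C(L)$ with $Z=X_a$.

Open boxes form a basis of $X$ stable under intersections. By (S1), a sheaf $F$ on $X$ is the colimit of the boxes mapping to it, so $F|_Z$ is the colimit of their traces on $Z$. An open $W\subset Z$ lies in the trace of a box exactly when that box contains $W\times\mathrm C_\varepsilon(L)$ for small $\varepsilon$. Computing the colimit in presheaves first, we find that $F|_Z$ is the sheafification of
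$$W\longmapsto\varinjlim_{\varepsilon\to0}F(W\times\mathrm C_\varepsilon(L)).$$

Let $V=W\times\mathrm C_\varepsilon(L)$. Rescaling the radial coordinate is a stratified map $|\Delta^1|\times V\to V$. It gives a natural transformation from the composite
$$\mathsf{Exit}(V)\to\mathrm{Sing}(W)\to\mathsf{Exit}(V)$$
to the identity. This transformation is the identity on $\mathrm{Sing}(W)$ and projects to the identity of $\mathrm{Sing}(W)$. So the inclusion of $\mathrm{Sing}(W)$ is a left adjoint; compare [PT, Lemma 2.1.8]. Restriction along a left adjoint does not change limits, hence
$$\Psi_X(G)(V)\simeq\Psi_Z(G|_{\mathrm{Sing}(Z)})(W).$$
This proves the first assertion. The others follow from [3.2]. ∎

### 3.2. Hypersheaves

For $X\in\mathbf C$, let $\mathsf H(X)$ be the ∞-category of hypersheaves whose hyperpullback to each stratum is locally constant. By [3.2], these are the hyperconstructible hypersheaves of [Le]. Hyperpullback makes $\mathsf H$ a contravariant functor on $\mathbf C$.

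For $f\colon Y\to X$ in $\mathbf C$, restriction of limits along $\mathsf{Exit}(f^{-1}U)\to\mathsf{Exit}(U)$ gives a map
$$\Psi_X(G)\longrightarrow f_*\Psi_Y(G\circ\mathsf{Exit}(f)).$$
These maps are coherent in $f$, since they come from the strict functor $(X,U)\mapsto\mathsf{Exit}(U)$. Their adjoints are stalkwise equivalences by [3.3]. The functors $\Psi_X$ therefore form a natural transformation
$$\Psi\colon\mathsf{Fun}(\mathsf{Exit}(-),\mathsf S)\longrightarrow\mathsf H(-).$$

We shall show that it is invertible by reduction to simplices. For a poset $A$, let $|A|$ be the set of functions $t\colon A\to[0,1]$ with sum $1$ whose support is a finite chain. Give it the $\ell^1$ metric, and stratify it over $A$ by the maximum of the support. For $A=[n]$ this is $|\Delta^n|$.

**Lemma 3.4.** *The space $|A|$ is locally of singular shape and belongs to $\mathbf C$. The map $\mathsf{Exit}(|A|)\to\mathrm N(A)$ is a trivial Kan fibration.*

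*Proof.* Open subsets of metric simplicial complexes are absolute neighbourhood retracts, so they have the homotopy type of CW-complexes [MS, Appendix 1]. Hence $|A|$ is locally of singular shape. So is each stratum $|A|_a$, which is open in $|A_{\leq a}|$.

If $t_a>0$, write $t=t'+t''$ with $t'$ supported in $A_{\leq a}$ and $t''$ in $A_{>a}$. Then
$$t\longmapsto\bigl(t'/\|t'\|,\ t''/\|t'\|\bigr)$$
identifies the open set $\{t_a>0\}$ with $|A|_a\times\mathrm C(|A_{>a}|)$. Thus $|A|$ is conically stratified.

Let $\beta\colon|\partial\Delta^k|\to|A|$ be stratified over $a_0\leq\dots\leq a_k$. Let $c$ be the barycentre of $|\Delta^k|$, and let $\delta$ be the vertex $a_k$ of $|A|$. Sending $c$ to $\delta$, and $(1-\lambda)z+\lambda c$ to $(1-\lambda)\beta(z)+\lambda\delta$, extends $\beta$. The interior of the simplex goes to the stratum $a_k$, as required. ∎

The next statement is the theorem of Porta and Teyssier [PT], except that the strata are locally of singular shape instead of locally weakly contractible. We give a proof in order to cover all the spaces considered by Lejay.

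**Theorem 3.5.** *For $X\in\mathbf C$, the functor $\Psi_X\colon\mathsf{Fun}(\mathsf{Exit}(X),\mathsf S)\to\mathsf H(X)$ is an equivalence.*

*Proof.* Every sheaf on $|\Delta^n|$ is a hypersheaf [HTT, 7.2.1.12, 7.2.3.6]. So for $X=|\Delta^n|$ the statement is a case of Lurie's theorem, recalled in the introduction.

In general, naturality gives a commutative square
$$\begin{array}{ccc}
\mathsf{Fun}(\mathsf{Exit}(X),\mathsf S)&\longrightarrow&\varprojlim\ \mathsf{Fun}(\mathsf{Exit}(|\Delta^n|),\mathsf S)\\
\downarrow&&\downarrow\\
\mathsf H(X)&\longrightarrow&\varprojlim\ \mathsf H(|\Delta^n|)
\end{array}$$
in which the limits run over the simplices of $\mathsf{Exit}(X)$. The right arrow is an equivalence. So is the top one: the tautological maps $\Delta^n\to\mathsf{Exit}(|\Delta^n|)$ are equivalences by [3.4], and an ∞-category is the colimit of its simplices.

Inverting these two arrows gives a functor
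$$\Phi_X\colon\mathsf H(X)\longrightarrow\mathsf{Fun}(\mathsf{Exit}(X),\mathsf S)$$
with $\Phi_X\Psi_X\simeq\mathrm{id}$. It is natural in $X$, preserves terminal objects, and satisfies $\Phi_X(H)(x)\simeq H_x$.

For $U\subset X$ open, the functor $\Phi_U$ induces a map
$$H(U)=\mathrm{Map}(\mathbf 1,H|_U)\longrightarrow\mathrm{Map}\bigl(\mathbf 1,\Phi_X(H)|_{\mathsf{Exit}(U)}\bigr)=\Psi_X\Phi_X(H)(U),$$
natural in $U$ and in $H$. By naturality of $\Phi$ for the inclusion of a point $x$, the composite
$$H_x\longrightarrow\Psi_X\Phi_X(H)_x\longrightarrow\Phi_X(H)(x)\simeq H_x$$
is the identity. Its second arrow is an equivalence by [3.3]. So $H\to\Psi_X\Phi_X(H)$ is a stalkwise equivalence of hypersheaves, hence an equivalence. ∎

### 3.3. Representation theorem

**Theorem 3.6 (Representation).** *Let $X\to A$ belong to $\mathbf C$, and assume that its strata detect equivalences. Then every $A$-constructible sheaf is a hypersheaf, and*
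$$\Psi_X\colon\mathsf{Fun}(\mathsf{Exit}_A(X),\mathsf S)\longrightarrow\mathsf{Sh}_A(X)$$
*is an equivalence. This applies in the five cases listed in the introduction.*

*Proof.* Let $F$ be constructible. The map $F|_{X_a}\to\widehat F|_{X_a}$ is a stalkwise equivalence. Its source is locally constant, hence a hypersheaf by [3.2]. The hyperpullback of $\widehat F$ to $X_a$ is thus $F|_{X_a}$, which shows that $\widehat F\in\mathsf H(X)$.

By [3.5] and [3.3], every object of $\mathsf H(X)$ is constructible. So $\widehat F|_{X_a}$ is locally constant too, and is a hypersheaf. It follows that $F\to\widehat F$ is an equivalence on each stratum, and therefore an equivalence.

Hence $\mathsf{Sh}_A(X)=\mathsf H(X)$, and [3.5] gives the equivalence. The five cases are covered by [2.3], [2.4] and [2.7]. ∎

The chain condition can be removed in the same way from Lejay's theorem on colimits.

**Corollary 3.7 (Representation, colimit case).** *Let $A$ be the union of downward closed subsets $A_0\subset A_1\subset\cdots$. Let $X\to A$ have the colimit topology of the $X_{A_n}$. If each $X_{A_n}$ is paracompact and satisfies the hypotheses of* [3.6]*, then $\mathsf{Fun}(\mathsf{Exit}_A(X),\mathsf S)\simeq\mathsf{Sh}_A(X)$.*

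*Proof.* For a sequence of closed embeddings of paracompact spaces, $\mathsf{Sh}(X)\simeq\varprojlim\mathsf{Sh}(X_{A_n})$ [HTT, 7.1.5.8]. This restricts to constructible sheaves. On the other side, $\mathsf{Exit}(X)$ is the increasing union of the $\mathsf{Exit}(X_{A_n})$, hence their colimit as ∞-categories [Le, §3.1]. We conclude by [3.6] and the naturality of $\Psi$. ∎

## 4. Impossibility

### 4.1. Ghosts

Call a sheaf on a stratified space a *ghost* if it is terminal on each stratum but has no global section. A ghost is constructible. It is not a hypersheaf, since its stalks are contractible.

**Lemma 4.1.** *If $X\to A$ carries a ghost, then $\mathsf{Sh}_A(X)$ is not equivalent to any $\mathsf{Fun}(\mathcal C,\mathsf S)$.*

*Proof.* Let $F$ be a ghost. The diagonals $F\to F^{S^k}$, for $k\geq-1$, are stalkwise equivalences, hence effective epimorphisms in $\mathsf{Sh}(X)$. Their augmented Čech nerves consist of sheaves which are terminal on strata. So they are also effective epimorphisms in the full subcategory $\mathsf{Sh}_A(X)$. In $\mathsf{Fun}(\mathcal C,\mathsf S)$, an object with this property is terminal, whereas $F$ is not. ∎

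**Lemma 4.2.** *There are a compact metrizable space $K$ and a sheaf $G$ on $K$ with contractible stalks and no global section.*

*Proof.* Suppose not. By [1.1], a sheaf with contractible stalks on a compact metrizable space then has a contractible space of global sections.

The same follows on any open $U$ of the Hilbert cube. Indeed, exhaust $U$ by compact sets $K_n$, each in the interior of the next; then $F(U)\simeq\varprojlim\Gamma(K_n,F)$. Applying this to fibres, we find that every stalkwise equivalence on the Hilbert cube is an equivalence. This contradicts (S4). ∎

We fix such a pair $(K,G)$ for the rest of the section.

### 4.2. A conical thickening of the Sorgenfrey line

Let $A\subset(0,1)$ be non-empty. Let $S$ be the set $A$ with the Sorgenfrey topology, generated by the sets $[a,b)\cap A$. This space is regular and hereditarily Lindelöf. Its product with a second countable space is again hereditarily Lindelöf, as one sees by grouping basic boxes according to their second factor.

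For a non-negative $f\in L^1[0,1]$ and $u\in[0,1]$, put
$$h_u(f)=\int_0^u\frac1f\ \in[0,\infty].$$

**Definition 4.3.** For $a\in A$, let $T_a$ be the set of non-negative $f\in L^1[0,1]$ which vanish almost everywhere on $[a,1]$ and satisfy $h_a(f)<\infty$. Let $T=\bigcup_aT_a$. Give $T$ the coarsest topology for which the inclusion $T\subset L^1[0,1]$ and all the maps $h_u\colon T\to[0,\infty]$ are continuous.

The space $T$ is completely regular and Hausdorff. For $f\in T_a$, the value $h_u(f)$ is finite exactly when $u\leq a$. So the $T_a$ are disjoint, and $T_{\geq a}=\{h_a<\infty\}$ is open. Thus $T$ is $A$-stratified.

**Proposition 4.4.** *The space $T$ has the following properties.*

1. *It is first countable, and $T_a$ is homeomorphic to $L^1[0,a]$.*
2. *It is conically stratified. If $a$ is not maximal, then $T_a$ lies in the closure of $T_{>a}$.*
3. *For every second countable space $E$, the product $T\times E$ is hereditarily Lindelöf.*
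4. *The map $a\mapsto e_a=\mathbb 1_{[0,a]}$ is a closed embedding $S\to T$.*
5. *The convex opens form a basis of $T$, and the non-empty ones are contractible.*

*Proof.* By Fatou's lemma, each function $g\mapsto\int_u^v1/g$ is lower semicontinuous for the norm. We claim that the open sets
$$B(f,\varepsilon)=\{g\in T:\ \|g-f\|<\varepsilon,\ \ h_a(g)<h_a(f)+\varepsilon\}$$
form a basis of neighbourhoods of $f\in T_a$. Semicontinuity takes care of lower bounds on the $h_u$. Upper bounds only matter for $u\leq a$. They follow from the formula $h_u(g)=h_a(g)-\int_u^a1/g$ and from semicontinuity again. This proves the claim.

In particular, $T$ is first countable. By Scheffé's lemma, a sequence $g_n$ tends to $f\in T_a$ if and only if
$$g_n\to f\ \text{ in }L^1[0,1]\qquad\text{and}\qquad1/g_n\to1/f\ \text{ in }L^1[0,a].\tag{$*$}$$

(1) The map $x\mapsto x-1/x$ is a bijection $(0,\infty)\to\mathbb R$, and
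$$\bigl|(x-1/x)-(y-1/y)\bigr|=|x-y|+|1/x-1/y|.$$
Taking $y=1$ shows that $f\mapsto f-1/f$ is a bijection $T_a\to L^1[0,a]$. It is a homeomorphism by $(*)$.

(2) Let $N\subset L^1[a,1]$ be the set of restrictions of elements of $T_{\geq a}$. Topologise it by the norm and by the functions $k_u(g)=\int_a^u1/g$, for $u>a$. Cutting functions at $a$ gives a bijection
$$T_{\geq a}\longrightarrow T_a\times N.$$
It is a homeomorphism, because $h_u=h_a+k_u$ for $u>a$ and $h_a$ is finite on $T_{\geq a}$.

Let $L=\{g\in N:\|g\|=1\}$, stratified over $A_{>a}$ by the end of the support. As $k_u(tg)=k_u(g)/t$, the map $(t,g)\mapsto tg$ is a stratified homeomorphism $(0,\infty)\times L\to N\setminus\{0\}$.

Each $k_u$ is lower semicontinuous for the norm and infinite at $0$. So the norm balls form a basis of neighbourhoods of $0$ in $N$, and $N\cong\mathrm C(L)$. If $a$ is not maximal then $L$ is non-empty, which gives the second assertion.

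(3) Consider the subspace
$$T'=\{(a,f,h_a(f)):a\in A,\ f\in T_a\}\subset S\times L^1[0,1]\times\mathbb R.$$
If $b\geq a$, then $h_a(g)\leq h_b(g)$. By the description of the neighbourhoods $B(f,\varepsilon)$, the projection $T'\to T$ is therefore continuous. So $T\times E$ is a continuous image of the hereditarily Lindelöf space $T'\times E$.

(4) The image is the intersection of $T$ with the norm compact set $\{\mathbb 1_{[0,u]}:0\leq u\leq1\}$, so it is closed. Moreover $e_b\in B(e_a,\varepsilon)$ exactly when $a\leq b<a+\varepsilon$.

(5) The set $T$ and the sets $B(f,\varepsilon)$ are convex, because $x\mapsto1/x$ is convex and decreasing. It remains to see that $(f,\lambda)\mapsto(1-\lambda)f+\lambda g$ is continuous, for fixed $g\in T$.

Let $(f_n,\lambda_n)\to(f,\lambda)$, with images $m_n$ and $m\in T_b$. Then $m_n\to m$ in norm, and $1/m_n\to1/m$ in measure on $[0,b]$. Either $\lambda>0$ and $g\in T_b$, or $\lambda<1$ and $f\in T_b$. In the first case $1/m_n\leq1/(\lambda_ng)$, and in the second $1/m_n\leq1/((1-\lambda_n)f_n)$. In both cases the $1/m_n$ are eventually uniformly integrable on $[0,b]$. By Vitali's theorem and $(*)$, $m_n$ tends to $m$ in $T$. ∎

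### 4.3. Paracompact case

The choice of a graph in the next lemma imitates the classical constructions of totally disconnected spaces of infinite dimension [RSW].

**Lemma 4.5.** *Assume that $A$ has cardinality $\mathfrak c=2^{\aleph_0}$. There is a function $\varphi\colon A\to K$ whose graph $Y\subset S\times K$ satisfies $\Gamma(Y,p^*G)=\emptyset$, where $p\colon Y\to K$ is the projection.*

*Proof.* The space $S\times K$ is hereditarily Lindelöf and has a basis of size at most $\mathfrak c$. So it has at most $\mathfrak c$ opens. To each open $U$ containing no fibre $\{a\}\times K$, assign injectively an element $a_U\in A$. Choose $\varphi(a_U)$ with $(a_U,\varphi(a_U))\notin U$, and define $\varphi$ arbitrarily elsewhere. Then every open containing $Y$ contains a whole fibre.

Consider the subspace
$$P=(Y\times\{0\})\cup(S\times K\times(0,1])\subset S\times K\times[0,1].$$
It is regular and Lindelöf, hence paracompact, and $Y\times\{0\}$ is closed in it. By (S3), a section of $p^*G$ would extend to a section of the pullback of $G$ over an open $V\subset P$ containing $Y\times\{0\}$.

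Each $y\in Y$ has an open neighbourhood $U_y$ in $S\times K$ such that $U_y\times(0,\varepsilon_y)\subset V$ for some $\varepsilon_y>0$. The union of the $U_y$ contains a fibre $\{a\}\times K$. By compactness, $\{a\}\times K\times\{\varepsilon\}\subset V$ for small $\varepsilon$. Restricting to this subspace gives a global section of $G$, which is impossible. ∎

**Theorem 4.6 (Impossibility, paracompact case).** *Let $A\subset\mathbb R$ have cardinality $\mathfrak c$. There is a conically $A$-stratified space $X$ which carries a ghost and is paracompact, perfectly normal, first countable and locally of singular shape. Its strata are homeomorphic to separable normed vector spaces.*

*Proof.* We may assume $A\subset(0,1)$. Take $Y$ as in [4.5], and let $Y_0$ be the same set with the topology induced from $(0,1)\times K$. It is separable and metrizable. By the theorem of Arens and Eells [AE], it admits a closed embedding into a separable normed space $E$.

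Let $X=T\times E$, stratified through $T$. By [4.4], it is first countable and conically stratified, with strata $L^1[0,a]\times E$. It is regular and hereditarily Lindelöf, hence paracompact and perfectly normal. Products of convex opens form a basis of empty or contractible sets, stable under intersections. So $X$ is locally of singular shape.

The space $Y$ is the fibre product of $S$ and $Y_0$ over the Hausdorff space $(0,1)$. It is therefore closed in $S\times Y_0$, which is closed in $T\times E$. Let $i\colon Y\to X$ be the resulting closed embedding, and put
$$F=i_*p^*G.$$
The stratum $X_a$ meets $Y$ in the single point $(a,\varphi(a))$. By (S2), $F|_{X_a}$ is the pushforward of the contractible stalk $G_{\varphi(a)}$, so it is terminal. On the other hand $F(X)=\Gamma(Y,p^*G)=\emptyset$. ∎

With [4.1], this gives the statement of the introduction. The same space is a counterexample over any poset containing a copy of $A$, such as the poset of subsets of $\mathbb N$.

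### 4.4. General case

We now take $A$ to be a strictly increasing sequence in $(0,1)$, and keep the notation $T$ of [4.3].

**Lemma 4.7.** *There are a space $Y$, a continuous map $Y\to T$, and a ghost on $Y$ for the induced $A$-stratification.*

*Proof.* Let $Y$ be the set $T\times K$ with the following topology. A subset $V$ is open if, for each $(f,k)\in V$ with $f\in T_a$, there are open neighbourhoods $W$ of $f$ and $O$ of $k$ such that
$$W\times\{k\}\subset V\qquad\text{and}\qquad W_{>a}\times O\subset V.$$
This is finer than the product topology, so the projections to $T$ and to $K$ are continuous. Call the second one $p$.

The set $(T_a\times\{k\})\cup(T_{>a}\times K)$ is open in $Y$. So the subspaces $T_a\times\{k\}$ form an open cover of $Y_a$. The map $p$ is constant on each of them, hence $p^*G$ is terminal on $Y_a$. We must show that it has no global section.

Let $\mathcal B$ be the ∞-topos of sheaves on the frame of regular opens of $T$. The frame map $W\mapsto\operatorname{int}\overline W$ defines a geometric morphism $\mathcal B\to\mathsf{Sh}(T)$. Let $\mathcal P$ be the product of the ∞-toposes $\mathcal B$ and $\mathsf{Sh}(K)$. By (S5) it maps to $\mathsf{Sh}(T\times K)$. We obtain a frame map $r$ from the opens of $T\times K$ to the subobjects of $\mathbf 1_{\mathcal P}$. It satisfies
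$$r(W'\times O)=r(W\times O)\quad\text{whenever $W'$ is a dense open of $W$.}$$

For $V$ open in $Y$, let $V^\circ$ be its interior in the product topology. We claim that $V\mapsto r(V^\circ)$ is a frame map. It preserves finite intersections. Let $V=\bigcup V_i$. The set $V^\circ$ is a union of open boxes $W\times O$ with $W\times\overline O\subset V$. Fix such a box, and let $W'$ be the largest open of $W$ with
$$W'\times O\subset\textstyle\bigcup V_i^\circ.$$

Let $f\in W\cap T_a$. Each point of $\{f\}\times\overline O$ lies in some $V_i$. By compactness of $\overline O$ and the definition of the topology, $f$ has a neighbourhood whose intersection with $T_{>a}$ lies in $W'$. By [4.4], $f$ is then in the closure of $W'$.

Thus $W'$ is dense in $W$, and
$$r(W\times O)=r(W'\times O)\leq\textstyle\bigvee r(V_i^\circ).$$
This proves the claim.

A frame map out of the opens of $Y$ is the same as a geometric morphism to $\mathsf{Sh}(Y)$ [HTT, §6.4.5]. We have thus factored the projection $\mathcal P\to\mathsf{Sh}(K)$ through $p$. A global section of $p^*G$ would give a global section of the pullback of $G$ to $\mathcal P$. By (S5), this is a global section of the constant sheaf $G(K)=\emptyset$ on $\mathcal B$. There is none, since $T$ is not empty. ∎

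**Theorem 4.8 (Impossibility, general case).** *For a poset $A$, the following are equivalent:*

1. *$A$ satisfies the ascending chain condition;*
2. *$\mathsf{Fun}(\mathsf{Exit}_A(X),\mathsf S)\simeq\mathsf{Sh}_A(X)$ for every conically $A$-stratified space $X$ whose strata are locally of singular shape.*

*Proof.* The first assertion implies the second by [3.6]. For the converse, a space stratified over a chain in $A$ is also stratified over $A$. By [4.1], it is thus enough to build a ghost when $A$ is a strictly increasing sequence.

Take $Y$ as in [4.7]. Let $Y^+=Y\cup\{\eta\}$, whose non-empty opens are the sets $V\cup\{\eta\}$ with $V$ open in $Y$. Each of them is contractible, by the homotopy which sends everything to $\eta$ at all positive times.

The space $X=T\times Y^+$ is conically stratified. Its strata $L^1[0,a]\times Y^+$ are locally of singular shape, since products of a convex open with an open of $Y^+$ form a basis of empty or contractible sets stable under intersections.

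The subspace $Y$ is closed in $Y^+$, and $T$ is Hausdorff. So the graph of $Y\to T$ is a closed embedding $Y\to X$ over $A$. By (S2), the pushforward of the ghost of [4.7] is a ghost on $X$. ∎

Unlike the space of [4.6], this last space is not Hausdorff.

## 5. Examples of application

### 5.1. Realisations of posets

Every poset occurs in the metrizable case of the representation theorem. Indeed, [3.4] and [3.6] give
$$\mathsf{Fun}(\mathrm N(A),\mathsf S)\simeq\mathsf{Sh}_A(|A|)$$
for the metric realisation of an arbitrary poset $A$. One may for instance take $A=\mathbb R$, so the failure in [4.6] cannot be read from the poset alone.

### 5.2. The exponentials

Let $M$ be a metrizable Fréchet manifold. The space $\mathrm{Exp}_{\mathrm M}(M)$ of its finite subsets, with the Hausdorff distance, is conically stratified by cardinality over a poset $\omega_*$. Its strata are locally of singular shape [Le, §4.3], [CL]. Since it is metrizable, [3.6] gives
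$$\mathsf{Fun}(\mathsf{Exit}_{\omega_*}(\mathrm{Exp}_{\mathrm M}(M)),\mathsf S)\simeq\mathsf{Sh}_{\omega_*}(\mathrm{Exp}_{\mathrm M}(M)).$$
Together with Lejay's theorem for the colimit topology, this shows that the metric and the topological exponentials have the same constructible sheaves.

In his treatment of factorisation algebras, Lurie requires constructible sheaves on the Ran space to be hypercomplete [HA, §5.5.1]. By [3.6], this requirement follows from local constancy on the strata.
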